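\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\ad}{ad}

\title[Hodge-Riemann balanced metrics on quotients of Lie groups]{On Hodge-Riemann balanced metrics on quotients of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

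\keywords{balanced, Hodge-Riemann, nilmanifold, solvmanifold}
\subjclass[2020]{Primary: 53C55; Secondary: 22E25, 22E60}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fino and Mainenti that, on six classes of compact quotients of Lie groups with an invariant complex structure, a balanced metric of Hodge-Riemann type can only exist in the K\"ahler case.
Four classes are handled by a single lemma on $1$-forms, and on the other two we construct a K\"ahler form directly.
The proof needs no invariance assumption on the metric. In particular, a nilmanifold with an invariant complex structure and an arbitrary Hodge-Riemann balanced metric is a torus.
We also simplify the construction of such a metric on the product of the Iwasawa manifold by $\C$.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Wentworth \cite{CW} showed that the non-abelian Hodge correspondence remains valid on a compact complex manifold carrying a balanced metric of Hodge-Riemann type.
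In complex dimension $n\ge2$, this is a Hermitian metric whose fundamental form $F$ is such that $F^{n-1}$ is closed and factors as
$$
\frac{F^{n-1}}{(n-1)!}=\omega\wedge\Omega .
$$
Here $\omega$ is a Hermitian metric, and $\Omega$ is a closed $(n-2,n-2)$-form that satisfies the pointwise Hodge-Riemann relations on $2$-forms.

The existence of these structures on non-K\"ahler manifolds was investigated by Fino and Mainenti in \cite{FM}.
We prove their three theorems below, with the same numbering.
The first relates the problem to $p$-K\"ahler geometry \cite{AA}. It follows at once from the definitions, and we include it for completeness.

\begin{theoremintro}\label{thm1}
Every Hodge-Riemann balanced manifold of complex dimension $n\geq3$ is $(n-2)$-K\"ahler, and hence K\"ahler when $n=3$.
\end{theoremintro}

The main result of \cite{FM} concerns compact quotients of Lie groups.
In three of its six cases, including that of nilmanifolds, $F$ is required to be invariant, and the following question is left open there.

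\smallskip
\noindent\textbf{Question.}
Can a nilmanifold with an invariant complex structure, other than a torus, carry a non-invariant balanced metric of Hodge-Riemann type?
\smallskip

Our purpose is to give a simpler proof of that result. The proof never uses the invariance of $F$, so it also answers the question in the negative.

\begin{theoremintro}\label{thm2}
Let $G$ be a connected Lie group with Lie algebra $\g$, and let $X=\Gamma\backslash G$ be a compact quotient by a lattice, with an invariant complex structure $J$.
Suppose that $X$ has a Hodge-Riemann balanced structure $(F,\omega,\Omega)$, not necessarily invariant.
Then $[\g,\g]$ is $J$-invariant.
Moreover, $X$ has an invariant K\"ahler metric as soon as one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item\label{par} $(G,J)$ is a complex Lie group;
\item\label{aab} $\g$ is almost abelian;
\item\label{cod} $\g$ contains a $J$-invariant abelian ideal of real codimension two;
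\item\label{nil} $\g$ is nilpotent;
\item\label{abJ} $J$ is abelian.
\end{enumerate}
In cases \ref{par}, \ref{nil} and \ref{abJ}, $X$ is a complex torus.
\end{theoremintro}

The sixth case of \cite[Thm.~2]{FM} is the one where $[\g,\g]$ is not $J$-invariant. It is covered by the first assertion, which says that this case does not occur.
By \cite{Wang}, every compact complex parallelizable manifold is a quotient as in \ref{par}.

In \cite{FM}, case \ref{aab} is deduced from the study of $(n-2)$-K\"ahler almost abelian Lie algebras in \cite{FM0}. That study has recently been extended to all $p\le n-2$ by Mainenti and Moroianu \cite{MM}, using Jordan normal forms.
Case \ref{cod} is obtained in \cite{FM} from a Lefschetz computation, the formulas of Guo and Zheng \cite{GZ} for the Chern torsion, and a case analysis of the resulting structure equations.
The other cases rest on a series of obstruction criteria.

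Our proof has two steps and uses none of these results.
The first step shows that an invariant real $1$-form $\xi$ is closed whenever $(d\xi)^{2,0}$ is closed.
This settles \ref{par}, \ref{nil}, \ref{abJ} and the assertion on $[\g,\g]$, and it reduces \ref{aab} to \ref{cod}.
The second step proves \ref{cod} by applying Stokes' theorem twice: $F^{n-1}$ provides an abelian complement to the ideal, and $\Omega$ provides a closed form that is positive on the ideal.
The only analytic input is the solvability of the Poisson equation on a compact manifold.

Several ingredients come from earlier work.
Integrating exact forms against $\Omega$ is the method of \cite[Sec.~3]{FM}, which builds on \cite{HMT}.
Making a $(1,1)$-form primitive by adding $i\del\delbar f$ is the classical argument for the Hodge index theorem; it appears in \cite{DN}, and its version for bundles is used in \cite{CW}.
Integration against invariant forms is a dual version of symmetrization \cite{Bel,FG}.
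The idea of extracting from $\Omega$ a Hermitian metric on the ideal is due to \cite{FM0,FM}.
What we add is the combination of the Hodge index argument with the maximum principle for invariant forms, and the joint use of $F^{n-1}$ and $\Omega$ in \ref{cod}.

Finally, we give a shorter construction for the non-compact example of \cite{FM}.

\begin{theoremintro}\label{thm3}
Let $\mathcal I$ be the Iwasawa manifold. The non-K\"ahler manifold $\mathcal I\times\C$ carries a non-invariant balanced metric of Hodge-Riemann type.
\end{theoremintro}

Our forms $\omega$ and $\Omega$ involve the same monomials as those in \cite{FM}.
We choose the coefficients so that $\Omega$ is a controlled perturbation of a multiple of $\omega^2$. The Cauchy-Schwarz inequality then replaces the computation of Gram matrices and their minors.

The paper is organized as follows.
Section \ref{secHR} contains the definitions.
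In Section \ref{secObs} we prove Theorem \ref{thm1} and the lemma on $1$-forms, which holds on any compact Hodge-Riemann balanced manifold.
Theorem \ref{thm2} is proved in Section \ref{secLie}, and Theorem \ref{thm3} in Section \ref{secEx}.

\section{Balanced metrics of Hodge-Riemann type}\label{secHR}

Let $(X,J)$ be a connected complex manifold of complex dimension $n\ge2$.
Hermitian metrics are identified with their fundamental forms, and inequalities between top degree forms refer to the complex orientation.
On $1$-forms we set $J\xi=-\xi\circ J$. For real $\xi$, the form $\alpha=\xi+iJ\xi$ is then of type $(1,0)$, and $\xi\wedge J\xi=\frac i2\alpha\wedge\bar\alpha$.

\begin{definition}[\cite{CW}]\label{defHR}
A \emph{Hodge-Riemann balanced structure} on $X$ consists of Hermitian metrics $F,\omega$ and a real $(n-2,n-2)$-form $\Omega$ such that
$$
\frac{F^{n-1}}{(n-1)!}=\omega\wedge\Omega,\qquad dF^{n-1}=0,\qquad d\Omega=0,
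$$
and such that, at every point,
\begin{align}
\eta\wedge\bar\eta\wedge\Omega&>0&&\text{for all }0\neq\eta\in\Lambda^{2,0},\label{HR1}\\
-\beta\wedge\bar\beta\wedge\Omega&>0&&\text{for all }0\neq\beta\in\Lambda^{1,1}\text{ with }\beta\wedge F^{n-1}=0.\label{HR2}
\end{align}
In this case $F$ is called a \emph{balanced metric of Hodge-Riemann type}.
\end{definition}

A $(1,1)$-form $\beta$ with $\beta\wedge F^{n-1}=0$ is called \emph{primitive}.

\begin{remark}
The definition in \cite{CW,FM} contains two further requirements, both automatic.
One is positivity in bidegree $(0,2)$, which is the conjugate of \eqref{HR1}.
The other is that $\Lambda^{1,1}$ be the direct sum of $\C\omega$ and the space of primitive forms, orthogonally for the pairing defined by $\Omega$.
The sum is direct and exhausts $\Lambda^{1,1}$ because $\omega\wedge F^{n-1}>0$, and orthogonality is the condition $\beta\wedge\omega\wedge\Omega=0$ that defines primitivity.
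\end{remark}

\section{Positivity and a lemma on $1$-forms}\label{secObs}

Recall that a closed real $(p,p)$-form is \emph{$p$-K\"ahler} if its wedge product with $i^{(n-p)^2}\psi\wedge\bar\psi$ is positive for every non-zero decomposable $(n-p,0)$-covector $\psi$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{HR1}, applied to decomposable $\eta$, the closed form $\Omega$ is $(n-2)$-K\"ahler. If $n=3$, it is a closed positive $(1,1)$-form.
\end{proof}

The next lemma uses each of the inequalities \eqref{HR1} and \eqref{HR2} once.

\begin{lemma}\label{key}
Let $X$ be compact, with a Hodge-Riemann balanced structure $(F,\omega,\Omega)$.
If $\xi$ is a real $1$-form and $(d\xi)^{2,0}$ is closed, then $d\xi=i\del\delbar f$ for some real function $f$.
\end{lemma}

\begin{proof}
Put $\eta=(d\xi)^{2,0}$. Comparing bidegrees and using Stokes' theorem, we get
$$
\int_X\eta\wedge\bar\eta\wedge\Omega=\int_Xd\xi\wedge\bar\eta\wedge\Omega=0 .
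$$
By \eqref{HR1}, $\eta=0$. Thus the real form $d\xi$ has type $(1,1)$.

Consider the elliptic operator $Lf=(i\del\delbar f\wedge F^{n-1})/F^n$ on real functions.
Since $dF^{n-1}=0$, we have
$$
\int_X f_1\,(Lf_2)\,F^n=-\int_Xi\del f_1\wedge\delbar f_2\wedge F^{n-1}.
$$
So $L$ is formally self-adjoint and its kernel consists of the constants. By the Fredholm alternative, its image consists of the functions with zero integral against $F^n$.
As $\int_Xd\xi\wedge F^{n-1}=0$, there is a real function $f$ such that $\beta=d\xi-i\del\delbar f$ is primitive.
The form $\beta$ is real and exact, so $\int_X\beta\wedge\beta\wedge\Omega=0$. By \eqref{HR2}, $\beta=0$.
\end{proof}

\section{Results on compact quotients of Lie groups}\label{secLie}

Throughout this section, $X=\Gamma\backslash G$, $J$ and $(F,\omega,\Omega)$ are as in Theorem \ref{thm2}.
We identify $\g$ with the invariant vector fields on $X$, and $\Lambda\g^*$ with the invariant forms.
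For $\xi\in\g^*$ we have $d\xi(Y,Z)=-\xi([Y,Z])$, so the closed elements of $\g^*$ form the annihilator of $[\g,\g]$.

We begin with the invariant version of Lemma \ref{key}.

\begin{proposition}\label{inv}
If $\xi\in\g^*$ and $(d\xi)^{2,0}$ is closed, then $d\xi=0$.
\end{proposition}

\begin{proof}
Write $d\xi=i\del\delbar f$ by Lemma \ref{key}, and let $Y\in\g$.
The function $d\xi(Y,JY)$ is constant on $X$. It is non-negative at a minimum point of $f$ and non-positive at a maximum point, so it is zero.
A real $(1,1)$-form that vanishes on all pairs $(Y,JY)$ is zero.
\end{proof}

\begin{corollary}\label{comm}
The ideal $[\g,\g]$ is $J$-invariant.
\end{corollary}

\begin{proof}
If $\xi\in\g^*$ is closed, then $(dJ\xi)^{2,0}=-i\,\del\xi^{1,0}=-i\,(d\xi)^{2,0}=0$.
By Proposition \ref{inv}, $J\xi$ is closed. Hence $J$ preserves the annihilator of $[\g,\g]$.
\end{proof}

\begin{corollary}\label{tori}
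If $(G,J)$ is a complex Lie group, or $J$ is abelian, or $\g$ is nilpotent, then $\g$ is abelian.
\end{corollary}

\begin{proof}
On a complex Lie group the invariant $(1,0)$-forms are holomorphic, so $(d\xi)^{2,0}=d\xi^{1,0}$ for every $\xi\in\g^*$.
If $J$ is abelian, that is $[JY,JZ]=[Y,Z]$ for all $Y,Z\in\g$, then $(d\xi)^{2,0}=0$ for every $\xi\in\g^*$.
In both cases Proposition \ref{inv} shows that all of $\g^*$ is closed.

Now let $\g$ be nilpotent and not abelian. Then some $\xi\in\g^*$ vanishes on $[\g,[\g,\g]]$ but not on $[\g,\g]$.
The form $d\xi$ is non-zero, and its contraction with every element of $[\g,\g]$ vanishes. So $d\xi\in\Lambda^2K$, where $K\subset\g^*$ is the space of closed forms.
By Corollary \ref{comm}, $K$ is $J$-invariant. Therefore $(d\xi)^{2,0}$ lies in $\Lambda^2K\otimes\C$, and is closed.
This contradicts Proposition \ref{inv}.
\end{proof}

For the two remaining cases we use a standard fact from linear algebra.
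If $A$ is an endomorphism of a vector space $V$, we write $\beta\mapsto A\cdot\beta$ for the derivation of $\Lambda V^*$ given on $V^*$ by $\xi\mapsto\xi\circ A$.

\begin{lemma}\label{lin}
Let $(V,J)$ be a real vector space with a complex structure, and let $\ell\colon\Lambda^2V^*\to\R$ be linear, with
\begin{equation}\label{pos}
\ell(J\xi\wedge J\zeta)=\ell(\xi\wedge\zeta),\qquad \ell(\xi\wedge J\xi)>0\ \text{ for }\xi\ne0 .
\end{equation}
Then $V$ has a Hermitian metric $\sigma$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{lina} $\ell(\beta)=\sum_k\beta(e_k,Je_k)$ for every orthonormal basis $\{e_k,Je_k\}$;
\item\label{linb} if $A$ is a real endomorphism of $V$ and $\ell(A\cdot\beta)=0$ for all $\beta\in\Lambda^2V^*$, then $A\cdot\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{pos}, $\langle\xi,\zeta\rangle=\ell(\xi\wedge J\zeta)$ is a $J$-invariant inner product on $V^*$. Let $\sigma$ be the fundamental form of the dual inner product on $V$.
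Expanding $\ell(\xi\wedge\zeta)=-\langle\xi,J\zeta\rangle$ in an orthonormal basis $\{e_k,Je_k\}$ gives \ref{lina}.
In this basis $\ell$ and $\sigma$ have the same matrix $P$, and $P^2=-I$.
The hypothesis of \ref{linb} reads $AP+PA^t=0$. Multiplying by $P$ on both sides yields $PA+A^tP=0$, which is $A\cdot\sigma=0$.
\end{proof}

\begin{proposition}\label{codim2}
If $\g$ contains a $J$-invariant abelian ideal $\ab$ of real codimension two, then $X$ has an invariant K\"ahler metric.
\end{proposition}

\begin{proof}
We first use $F$ to find an abelian complement to $\ab$. The functional
$$
\ell_1(\beta)=\int_X\beta\wedge F^{n-1},\qquad\beta\in\Lambda^2\g^*,
$$
satisfies \eqref{pos}. For the metric given by Lemma \ref{lin}, choose an orthonormal basis $\{e_k,Je_k\}_{k=1}^n$ of $\g$ with $e_2,\dots,e_n\in\ab$.
Since $F^{n-1}$ is closed and $\ab$ is abelian, every $\xi\in\g^*$ satisfies
$$
0=\ell_1(d\xi)=-\sum_{k=1}^n\xi([e_k,Je_k])=-\xi([e_1,Je_1]).
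$$
Hence $[e_1,Je_1]=0$.

Let $x,y\in\g^*$ be the elements of the dual basis corresponding to $e_1,Je_1$, so that $y=Jx$.
They are closed, because $[\g,\g]\subset\ab$.
Identify $\ab^*$ with the annihilator of $e_1$ and $Je_1$, and let $A$ and $B$ be the restrictions of $\ad_{e_1}$ and $\ad_{Je_1}$ to $\ab$. Then
\begin{equation}\label{dbeta}
d\beta=-x\wedge(A\cdot\beta)-y\wedge(B\cdot\beta),\qquad\beta\in\Lambda\ab^*.
\end{equation}
Indeed, this holds for $1$-forms since $[\ab,\ab]=0$ and $[e_1,Je_1]=0$, and both sides obey the graded Leibniz rule.

Next we use $\Omega$ to find a closed form that is positive on $\ab$. Set
$$
\ell_2(\beta)=\int_X\beta\wedge x\wedge y\wedge\Omega,\qquad\beta\in\Lambda^2\ab^*.
$$
This functional satisfies \eqref{pos} as well. The first condition holds because $x\wedge y\wedge\Omega$ has bidegree $(n-1,n-1)$.
The second follows from \eqref{HR1}, since for $0\ne\xi\in\ab^*$
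$$
\xi\wedge J\xi\wedge x\wedge y=\tfrac14\,\eta\wedge\bar\eta,\qquad \eta=(\xi+iJ\xi)\wedge(x+iy)\neq0 .
$$
By \eqref{dbeta}, for every $\beta\in\Lambda^2\ab^*$ the forms
$$
(A\cdot\beta)\wedge x\wedge y=-d(y\wedge\beta),\qquad (B\cdot\beta)\wedge x\wedge y=d(x\wedge\beta)
$$
are exact. As $\Omega$ is closed, $\ell_2(A\cdot\beta)=\ell_2(B\cdot\beta)=0$.
Lemma \ref{lin} now gives a Hermitian metric $\sigma$ on $\ab$ with $A\cdot\sigma=B\cdot\sigma=0$, and $d\sigma=0$ by \eqref{dbeta}.
Thus $x\wedge y+\sigma$ is an invariant K\"ahler form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The assertion on $[\g,\g]$ is Corollary \ref{comm}.
In cases \ref{par}, \ref{nil} and \ref{abJ}, $\g$ is abelian by Corollary \ref{tori}. Then $X$ is a complex torus and every invariant Hermitian metric is K\"ahler.
Case \ref{cod} is Proposition \ref{codim2}.

In case \ref{aab}, $\g$ has an abelian ideal $\mathfrak b$ of codimension one, and $[\g,\g]\subset\mathfrak b$.
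The subspace $\ab=\mathfrak b\cap J\mathfrak b$ is abelian, $J$-invariant and of codimension two.
It contains $[\g,\g]$ by Corollary \ref{comm}, so it is an ideal, and Proposition \ref{codim2} applies.
\end{proof}

\begin{remark}
The identity $\sum_k[e_k,Je_k]=0$ used above is the known balanced condition on a unimodular Lie algebra \cite{AGS,AV}; for the algebras in \ref{aab} and \ref{cod}, compare \cite{FP,GZ}.
The auxiliary results \cite[Thm.~4.2]{FM0} and \cite[Thm.~4.13]{FM} assume only an $(n-2)$-K\"ahler form, and we do not reprove them.
Theorem \ref{thm2} also supplies a balanced metric, and using it is what removes the case analysis.
\end{remark}

\section{The non-compact example}\label{secEx}

The Iwasawa manifold $\mathcal I$ is the quotient of the complex Heisenberg group $\mathrm{Heis}(3,\C)$ by $\mathrm{Heis}(3,\Z[i])$.
It has an invariant holomorphic coframe $\varphi^1,\varphi^2,\varphi^3$ with
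$$
d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=-\varphi^{12},
$$
where $\varphi^{jk}=\varphi^j\wedge\varphi^k$.
On $M=\mathcal I\times\C$, let $u$ be the coordinate of the second factor, and put
$$
\varphi^4=du,\qquad \omega_j=i\varphi^j\wedge\bar\varphi^j,\qquad h=1+|u|^2,\qquad\eta=-d(u\varphi^3)=\varphi^{34}+u\,\varphi^{12}.
$$
We define
\begin{align*}
\omega&=\omega_1+\omega_2+h^{-1}\omega_3+\omega_4,\qquad F=(3h)^{1/3}\omega,\\
\Omega&=\eta\wedge\bar\eta+\omega_1\wedge\omega_2+(\omega_1+\omega_2)\wedge(\omega_3+h\,\omega_4).
\end{align*}
Expanding $\eta\wedge\bar\eta$, we find
\begin{equation}\label{pert}
\Omega=\frac h2\,\omega^2+\tau+\bar\tau,\qquad\tau=u\,\varphi^{12}\wedge\overline{\varphi^{34}} .
\end{equation}

\begin{lemma}\label{closed}
The forms $\Omega$ and $F^3$ are closed, and $F^3/3!=\omega\wedge\Omega$.
\end{lemma}

\begin{proof}
The forms $\eta$, $\omega_1$, $\omega_2$, $\omega_4$ and $h\,\omega_4$ are closed.
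So are $\omega_1\wedge\omega_3$ and $\omega_2\wedge\omega_3$, because each term of $d\omega_3$ contains $\varphi^{12}$ or its conjugate. Hence $d\Omega=0$.
Since $\omega_j\wedge\tau=0$ for every $j$, formula \eqref{pert} gives $\omega\wedge\Omega=\frac h2\omega^3=F^3/3!$. Finally,
$$
\frac h6\,\omega^3=\omega_1\wedge\omega_2\wedge(\omega_3+h\,\omega_4)+(\omega_1+\omega_2)\wedge\omega_3\wedge\omega_4
$$
is a sum of products of the closed forms just listed.
\end{proof}

\begin{lemma}\label{positive}
The inequalities \eqref{HR1} and \eqref{HR2} hold at every point of $M$.
\end{lemma}

\begin{proof}
Put $\theta^3=h^{-1/2}\varphi^3$ and $\theta^j=\varphi^j$ for $j\ne3$, so that $\omega=i\sum_j\theta^j\wedge\bar\theta^j$.
We use the norm for which the monomials in the $\theta^j,\bar\theta^j$ are orthonormal, and set $\nu=\omega^4/4!$.
Let $\alpha\ne0$ be either a $(2,0)$-covector, with $\varepsilon=1$, or a primitive $(1,1)$-covector, with $\varepsilon=-1$.
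As $F$ is conformal to $\omega$, primitivity means $\alpha\wedge\omega^3=0$. The classical Hodge-Riemann identity for $\omega$ then reads
\begin{equation}\label{classical}
\varepsilon\,\alpha\wedge\bar\alpha\wedge\frac{\omega^2}{2}=|\alpha|^2\,\nu .
\end{equation}

Let $W$ be the span of $\bar\theta^1,\bar\theta^2,\theta^3,\theta^4$, and let $\alpha'$ and $\alpha''$ be the components of $\alpha$ in the mutually orthogonal spaces $\Lambda^2W$ and $\Lambda^2\overline W$.
The form $\tau=u\sqrt h\,\theta^{12}\wedge\overline{\theta^{34}}$ kills every monomial of degree two outside $\Lambda^2W$, so
$$
\alpha\wedge\bar\alpha\wedge\tau=\alpha'\wedge\overline{\alpha''}\wedge\tau .
$$
The wedge product pairs each of the six monomials of $\Lambda^2W$ with exactly one other. By the Cauchy-Schwarz inequality,
$$
\left|\frac{\alpha\wedge\bar\alpha\wedge(\tau+\bar\tau)}{\nu}\right|\le2|u|\sqrt h\,|\alpha'|\,|\alpha''|\le|u|\sqrt h\,|\alpha|^2 .
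$$
Together with \eqref{pert} and \eqref{classical}, this gives
$$
\varepsilon\,\alpha\wedge\bar\alpha\wedge\Omega\ge\sqrt h\,\bigl(\sqrt h-|u|\bigr)\,|\alpha|^2\,\nu>0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{closed} and \ref{positive}, $(F,\omega,\Omega)$ is a Hodge-Riemann balanced structure on $M$.
The coefficient of $\omega_1$ in $F$ is not constant, so $F$ is not invariant.
The compact complex submanifold $\mathcal I\times\{0\}$ carries the non-closed holomorphic $1$-form $\varphi^3$. Hence it is not K\"ahler, and neither is $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} E. Abbena, S. Garbiero, S. Salamon, \emph{Almost Hermitian geometry on six dimensional nilmanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 147--170.

\bibitem{AA} L. Alessandrini, M. Andreatta, \emph{Closed transverse $(p,p)$-forms on compact complex manifolds}, Compositio Math. \textbf{61} (1987), 181--200.

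\bibitem{AV} A. Andrada, R. Villacampa, \emph{Abelian balanced Hermitian structures on unimodular Lie algebras}, Transform. Groups \textbf{21} (2016), 903--927.

\bibitem{Bel} F. A. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

\bibitem{CW} X. Chen, R. A. Wentworth, \emph{The nonabelian Hodge correspondence for balanced Hermitian metrics of Hodge-Riemann type}, arXiv:2106.09133.

\bibitem{DN} T.-C. Dinh, V.-A. Nguy\^en, \emph{The mixed Hodge-Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 838--849.

\bibitem{FG} A. Fino, G. Grantcharov, \emph{Properties of manifolds with skew-symmetric torsion and special holonomy}, Adv. Math. \textbf{189} (2004), 439--450.

\bibitem{FM0} A. Fino, A. Mainenti, \emph{A note on $p$-K\"ahler structures on compact quotients of Lie groups}, arXiv:2310.16726.

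\bibitem{FM} A. Fino, A. Mainenti, \emph{On the existence of balanced metrics of Hodge-Riemann type}, arXiv:2408.14377.

\bibitem{FP} A. Fino, F. Paradiso, \emph{Balanced Hermitian structures on almost abelian Lie algebras}, J. Pure Appl. Algebra \textbf{227} (2023).

\bibitem{GZ} Y. Guo, F. Zheng, \emph{Hermitian geometry of Lie algebras with abelian ideals of codimension $2$}, arXiv:2212.04887.

\bibitem{HMT} R. Hind, C. Medori, A. Tomassini, \emph{Families of almost complex structures and transverse $(p,p)$-forms}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{MM} A. Mainenti, A. Moroianu, \emph{Special structures on almost abelian solvmanifolds}, arXiv:2606.09583.

\bibitem{Wang} H.-C. Wang, \emph{Complex parallisable manifolds}, Proc. Amer. Math. Soc. \textbf{5} (1954), 771--776.

\end{thebibliography}

\end{document}
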